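\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Tm}{T_{\max}}
\newcommand{\uin}{u^{in}}

\title{A short proof that superlinear degradation prevents blowup\\
in local sensing chemotaxis, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Jiang proved that the Neumann problem for
$u_t=\Delta(\gamma(v)u)-uf(u)$, $v-\Delta v=u$ has global bounded classical
solutions if the dimension is at most three, $\gamma$ is positive, and $f$
tends to infinity at most logarithmically. We give a much shorter proof.
The a priori bound follows from one maximum principle argument and two
differentiations along the Neumann heat semigroup. The proof needs neither the
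restriction on the dimension nor the upper bound on $f$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain with outer normal
$\nu$. We consider
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta(\gamma(v)u)-uf(u),\qquad v-\Delta v=u
  &\text{in }(0,\infty)\times\Omega,\\
\partial_\nu(\gamma(v)u)=\partial_\nu v=0
  &\text{on }(0,\infty)\times\partial\Omega,\\
u(0)=\uin&\text{in }\Omega.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $N\ge1$, let $\gamma\in C^3([0,\infty))$ be positive, and let
$f\in C^1([0,\infty))$ satisfy $f(\xi)\to\infty$ as $\xi\to\infty$. For every
nonnegative $\uin\in W^{1,\infty}(\Omega)$, problem \eqref{sys} has a unique
global nonnegative classical solution
\[
(u,v)\in\bigl(C([0,\infty)\times\Ob)\cap C^{1,2}((0,\infty)\times\Ob)\bigr)^2 .
\]
There is a constant $C$, depending only on $\Omega,\gamma,f$ and
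$\|\uin\|_\infty$, such that
\[
\|u(t)\|_\infty+\|v(t)\|_\infty\le C\qquad\text{for all }t\ge0.
\]
\end{theorem}

\paragraph{Previous results.}
Lu and Jiang \cite[Theorem 1.1]{LJ} proved global existence, uniqueness and
boundedness under the two additional assumptions
\begin{equation}\label{extra}
N\le3,\qquad \limsup_{\xi\to\infty}\frac{f(\xi)}{\log\xi}<\infty .
\end{equation}
Xiao and Jiang \cite{XJ} had treated $\gamma(v)=e^{-v}$ under \eqref{extra}.
For this motility and $f\equiv0$, solutions can be unbounded as $t\to\infty$
\cite{FJ}. For nonincreasing $\gamma$ and the source $\mu(u-u^p)$ with $\mu>0$
and $p>1$, Lyu and Wang \cite{LW} proved boundedness if $N\le2$, or $p>2$, or
$p=2$ and $\mu$ is large.

The only earlier proof of the Lu--Jiang theorem that we know is the original
one. It bounds $v$ by two different comparison arguments, one of which splits
$\gamma$ into monotone parts. It then treats $N=2$ and $N=3$ separately. For
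$N=3$ it uses, in turn, energy estimates, an entropy estimate, H\"older
regularity in De Giorgi classes, Amann's theory of nonautonomous evolution
operators, $L^q$ estimates, and an iteration from $L^q$ to $L^\infty$. The
assumptions \eqref{extra} serve to control $(1-\Delta)^{-1}[uf(u)]$.

Sun and Jiang \cite{SJ} recently found a shorter route for a different system,
with indirect signal production and nonincreasing $\gamma$. They estimate
$w=\gamma(v)u$ directly from its equation. For \eqref{sys}, that equation
contains the term $-(\gamma'/\gamma)(v)\,w^2$, which has the unfavourable sign
where $\gamma'<0$.

\paragraph{What is new.}
Our main contribution is the proof, which has three steps.
\begin{enumerate}
\item We bound $v$ by looking at the first point where it reaches a suitable
level. One computation covers every $\gamma$.
\item We show that $v$ is H\"older continuous in $x$ by integrating
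$e^{s\Delta}u$ over a moving interval of values of $s$.
\item We bound $u$ by freezing the motility at one point of $\Omega$. The frozen
equation is the heat equation after a change of time, so no estimate on the time
regularity of $v$ is needed.
\end{enumerate}
Steps 2 and 3 replace the whole chain listed above, from the energy estimates to
the final iteration. They quote only classical estimates for the heat equation
with constant coefficients. They use the source only through an upper bound for
$-uf(u)$, and this is why \eqref{extra} disappears. To our knowledge,
Theorem~\ref{main} is new in this generality. For example, it covers
$\mu(u-u^p)$ for all $\mu>0$, $p>1$ and $N\ge1$. No result of \cite{LJ} is used.

\paragraph{Sources of the ideas.}
Identity \eqref{key} below is due to Fujie and Jiang \cite{FJ}. Levels at which
$\gamma$ attains its running maximum were used in \cite{JL24,LJ}, and the plan of
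passing through H\"older continuity of $v$ appears in \cite{JL21}. The idea that
a sign condition lets one compare a rough diffusion with heat equations appears
in \cite{CGV,FMT}. Bouton, Desvillettes and Dietert \cite{BDD} used it to prove
H\"older estimates by decay of oscillation on local cylinders. Step 2 is
inspired by their work, but needs no localization and ends with Widman's
hole-filling trick \cite{Wid}. Freezing coefficients is classical.

\section{Standard tools}

\paragraph{Local solutions.}
Problem \eqref{sys} has a unique nonnegative classical solution on a maximal
interval $[0,\Tm)$, and $\Tm=\infty$ if $u$ is bounded on $[0,\Tm)\times\Ob$.
This is the usual starting point, as in \cite{AY,LJ}. The routine proof is
recalled in the appendix. It therefore suffices to bound $u$ and $v$ on
$[0,\Tm)$.

\paragraph{The heat semigroup.}
Let $P_s=e^{s\Delta}$ be the Neumann heat semigroup on $C(\Ob)$, with kernel
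$K(s,x,y)$, and let
\[
G=(1-\Delta)^{-1}=\int_0^\infty e^{-s}P_s\,ds,\qquad\text{so that }v=Gu.
\]
Both $P_s$ and $G$ preserve order and fix constants. If $z\in C^2(\Ob)$ and
$\partial_\nu z=0$, then $P_s\Delta z=\partial_sP_sz$ and $G\Delta z=Gz-z$.
There is $\kappa=\kappa(\Omega)\ge1$ such that, for $0<s\le1$, $x,y\in\Ob$ and
$z\in C(\Ob)$,
\begin{gather}
\kappa^{-1}s^{-N/2}e^{-\kappa|x-y|^2/s}\le K(s,x,y)
  \le\kappa s^{-N/2}e^{-|x-y|^2/(\kappa s)},\label{H1}\\
|\partial_sK(s,x,y)|\le\kappa s^{-N/2-1}e^{-|x-y|^2/(\kappa s)},\label{H2}\\
|P_sz(x)-P_sz(y)|\le\kappa s^{-1/2}|x-y|\,\|z\|_\infty.\label{H3}
\end{gather}
For \eqref{H1} see \cite[Chapter 3]{GS}, or \cite[Theorem 3.2.9]{Dav} for the
upper bound and \cite{CK} for a proof of the lower bound by the parametrix
method. For \eqref{H2} see \cite[Chapter 6]{Ouh}, and for \eqref{H3} see
\cite[Lemma 1.3]{Win}. We have used that the intrinsic and Euclidean distances
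are comparable in a smooth bounded domain.

\section{Proof of Theorem \ref{main}}

Write $w=\gamma(v)u$. All constants in this section depend only on
$\Omega,\gamma,f$ and $\|\uin\|_\infty$.

\subsection*{Step 1. The signal is bounded}

There is $k\ge0$ such that
\begin{equation}\label{level}
\max_{[0,L]}\gamma\le\gamma(L)+k
\end{equation}
holds for arbitrarily large $L$. Indeed, if $\gamma$ is bounded, take
$k=\sup\gamma$. If not, take $k=0$ and let $L$ be a maximum point of $\gamma$ on
$[0,n]$; these points tend to infinity with $n$. Since $f(\xi)\to\infty$, there
is $B\ge0$ with
\begin{equation}\label{B}
-\xi f(\xi)\le B-(k+1)\xi\qquad\text{for all }\xi\ge0.
\end{equation}
Fix $L>\max\{B,\|\uin\|_\infty\}$ satisfying \eqref{level}.

\begin{lemma}\label{lem1}
We have $0\le v<L$ on $[0,\Tm)\times\Ob$.
\end{lemma}

\begin{proof}
Clearly $v=Gu\ge0$ and $v(0)\le\|\uin\|_\infty<L$. Applying $G$ to the equation
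for $u$ gives
\begin{equation}\label{key}
v_t=-w+G[w-uf(u)].
\end{equation}
Suppose that $v$ first reaches $L$ at a time $t_0>0$, at a point $x_0\in\Ob$.
At $(t_0,x_0)$ we have $v_t\ge0$ and $\Delta v\le0$. (If $x_0\in\partial\Omega$,
maximality and the Neumann condition give $\nabla v=0$. By Taylor's formula the
Hessian is nonpositive in all inward directions, hence in all directions.)
Thus $u=v-\Delta v\ge L$ and $w\ge\gamma(L)L$ at this point.

At time $t_0$, \eqref{level} and \eqref{B} give $w-uf(u)\le(\gamma(L)-1)u+B$
throughout $\Omega$. Hence \eqref{key} yields
\[
0\le v_t(t_0,x_0)\le-\gamma(L)L+(\gamma(L)-1)L+B=B-L<0,
\]
a contradiction.
\end{proof}

Put $a=\min_{[0,L]}\gamma>0$ and $b=\max_{[0,L]}\gamma$. By \eqref{B} we have
$u_t\le\Delta w+B$. Therefore
\begin{equation}\label{star}
P_su_t\le\partial_sP_sw+B,\qquad au\le w\le bu .
\end{equation}
The function $f$ plays no further role.

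\subsection*{Step 2. The signal is H\"older continuous in space}

For fixed $x$, think of $s\mapsto P_su(t)(x)$ as a density on the half-line. Up
to the source $B$ and a loss term, \eqref{star} transports it towards $s=0$ with
speed between $a$ and $b$. So the mass in $[0,r]$ at time $t$ should come from
$[a\tau,r+b\tau]$ at time $t-\tau$. This motivates the function $I$ below.

\begin{lemma}\label{lem2}
There are $\alpha\in(0,\frac12]$ and $C_1$ such that
$|v(t,x)-v(t,y)|\le C_1|x-y|^\alpha$ for all $t\in[0,\Tm)$ and $x,y\in\Ob$.
\end{lemma}

\begin{proof}
For $0<r\le1$ define
\[
D(r)=\sup_{0\le t<\Tm,\ x\in\Ob}\ \int_0^rP_su(t)(x)\,ds .
\]
The formula for $G$ gives
\begin{equation}\label{split}
v=\int_0^re^{-s}P_su\,ds+e^{-r}P_rv,
\end{equation}
so $D(r)\le eL$. We shall improve this to $D(r)\le Ar^\alpha$.

Let $\lambda=\max\{\kappa^2,1+b/a\}$ and $H=\kappa^2\lambda^{N/2}$. By
\eqref{H1},
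\begin{equation}\label{har}
K(s,x,y)\le H\,K(\lambda s,x,y)\qquad\text{for }0<s\le1/\lambda.
\end{equation}
Fix $t$, $x$ and $0<r\le\lambda^{-2}$. Put $\tau_0=\min\{t,r/a\}$ and
\[
I(\tau)=\int_{a\tau}^{r+b\tau}P_su(t-\tau)(x)\,ds,\qquad0\le\tau\le\tau_0 .
\]
Note that $r+b\tau\le\lambda r\le1$. The function $I$ is continuous. For
$0<\tau<\tau_0$, evaluating at $(t-\tau,x)$ and using \eqref{star}, we get
\begin{align*}
I'(\tau)&=bP_{r+b\tau}u-aP_{a\tau}u-\int_{a\tau}^{r+b\tau}P_su_t\,ds\\
&\ge P_{r+b\tau}[bu-w]+P_{a\tau}[w-au]-B\ \ge\ -B .
\end{align*}
Hence
\[
\int_0^rP_su(t)(x)\,ds=I(0)\le I(\tau_0)+Br/a .
\]
If $\tau_0=t$, then $I(\tau_0)\le\lambda r\|\uin\|_\infty$. Otherwise
$a\tau_0=r$. With $z=u(t-\tau_0)\ge0$, \eqref{har} then gives
\[
I(\tau_0)\le J:=\int_r^{\lambda r}P_sz(x)\,ds
\le\frac H\lambda\int_{\lambda r}^{\lambda^2r}P_sz(x)\,ds
\le H\bigl(D(\lambda^2r)-J\bigr),
\]
so that $J\le\theta D(\lambda^2r)$ with $\theta=H/(1+H)<1$. Taking the supremum
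over $t$ and $x$, we obtain
\begin{equation}\label{rec}
D(r)\le\theta D(\lambda^2r)+C_0r\qquad\text{for }0<r\le\lambda^{-2},
\end{equation}
where $C_0=\lambda\|\uin\|_\infty+B/a$.

Choose $\alpha\in(0,\frac12]$ with $\theta\lambda^{2\alpha}<1$, and then
$A\ge eL\lambda^{2\alpha}$ with $\theta\lambda^{2\alpha}A+C_0\le A$. The bound
$D(r)\le Ar^\alpha$ holds on $(\lambda^{-2},1]$, and by \eqref{rec} it passes
from $\lambda^2r$ to $r$. So it holds on $(0,1]$.

If $0<|x-y|\le1$, use \eqref{split} with $r=|x-y|$. The integral there takes
values in $[0,D(r)]$, so \eqref{H3} gives
\[
|v(t,x)-v(t,y)|\le Ar^\alpha+\kappa Lr^{1/2}\le(A+\kappa L)|x-y|^\alpha .
\]
If $|x-y|>1$, the last bound follows from $0\le v<L$.
\end{proof}

\subsection*{Step 3. The density is bounded}

Let $0<T<\Tm$ and $M=\max_{[0,T]\times\Ob}u$. Fix $(t,x)\in[0,T]\times\Ob$. For
$0\le\tau\le\min\{t,1/b\}$ put
\[
\sigma(\tau)=\int_0^\tau\gamma(v(t-\rho,x))\,d\rho,\qquad
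E(\tau)=P_{\sigma(\tau)}u(t-\tau)(x).
\]
Then $a\tau\le\sigma(\tau)\le1$, the function $E$ is continuous, and
$E(0)=u(t,x)$. In the interior of the interval, \eqref{star} gives
\begin{align*}
E'(\tau)&=\bigl[\sigma'(\tau)\,\partial_sP_su-P_su_t\bigr]_{s=\sigma(\tau)}(x)\\
&\ge\int_\Omega\partial_sK(\sigma(\tau),x,y)
   \bigl[\gamma(v(x))-\gamma(v(y))\bigr]u(y)\,dy-B,
\end{align*}
where $u$ and $v$ are taken at time $t-\tau$. Since $\gamma$ is Lipschitz on
$[0,L]$, Lemma~\ref{lem2} gives $|\gamma(v(x))-\gamma(v(y))|\le C|x-y|^\alpha$.
By \eqref{H2},
\[
\int_\Omega|\partial_sK(s,x,y)|\,|x-y|^\alpha\,dy\le Cs^{\alpha/2-1}
\qquad\text{for }0<s\le1.
\]
Since $\sigma(\tau)\ge a\tau$, we conclude that
$E'(\tau)\ge-CM\tau^{\alpha/2-1}-B$. Integrating,
\begin{equation}\label{last}
u(t,x)\le E(\tau)+C_2M\tau^{\alpha/2}+B\tau,
\end{equation}
with $C_2$ independent of $T$, $t$ and $x$.

Fix $\delta\in(0,1/b]$ with $C_2\delta^{\alpha/2}\le\frac12$, and take
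$\tau=\min\{t,\delta\}$. If $\tau=t$, then $E(\tau)\le\|\uin\|_\infty$. If
$\tau=\delta$, then $E(\tau)\le\kappa(a\delta)^{-N/2}L|\Omega|$, by \eqref{H1}
and $\int_\Omega u=\int_\Omega v\le L|\Omega|$. Taking the maximum over $(t,x)$
in \eqref{last} and absorbing $M/2$, we find
\[
M\le2\Bigl(\|\uin\|_\infty+\kappa(a\delta)^{-N/2}L|\Omega|+B\delta\Bigr).
\]
The right-hand side does not depend on $T$. Hence $u$ is bounded on
$[0,\Tm)\times\Ob$, and $\Tm=\infty$. Together with Lemma~\ref{lem1}, this proves
Theorem~\ref{main}. \qed

\begin{remark}
The argument of Step 1 also gives the explicit bound of
\cite[Theorem 1.2]{LJ}. Suppose that $\gamma'\ge0\ge\gamma''$ and that
$\xi\le\xi f(\xi)+\beta_1$ for all $\xi\ge0$. At a first point where $u$ reaches
a level $\ell>\max\{\|\uin\|_\infty,\beta_1\}$, we would have $\nabla u=0$,
$\Delta u\le0$ and $\Delta v=v-u\le0$. Then
\[
0\le u_t=\gamma(v)\Delta u+u\gamma''(v)|\nabla v|^2+u\gamma'(v)\Delta v
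-\ell f(\ell)\le\beta_1-\ell<0 .
\]
Therefore $u\le\max\{\|\uin\|_\infty,\beta_1\}$.
\end{remark}

\section*{Appendix. The standard local theory}

We use the following linear facts; see \cite[Chapters III--V]{LSU} and
\cite[Chapters IV--VI]{Lie}. Let $T\le T_0<\infty$. Let $d$, $c$ and the vector
field $F$ be bounded on $(0,T)\times\Omega$, with $d\ge d_0>0$, and let $z_0\ge0$
be H\"older continuous on $\Ob$. Then the problem
\begin{equation}\label{lin}
z_t=\nabla\cdot(d\nabla z+Fz)+cz,\qquad(d\nabla z+Fz)\cdot\nu=0,\qquad z(0)=z_0
\end{equation}
has a unique weak solution. It is nonnegative, and it is bounded in
$L^2(0,T;H^1(\Omega))$ and in $C^\beta([0,T]\times\Ob)$ for some $\beta>0$. The
exponent and the bounds depend only on $\Omega$, $T_0$, $d_0$, the bounds on the
coefficients, and the H\"older exponent and norm of $z_0$. If in addition
$F\cdot\nu=0$ and $d,\nabla d,F,\nabla\cdot F,c$ are H\"older continuous, then
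$z\in C^{1,2}((0,T]\times\Ob)$. We apply these facts only when a bound for the
density is already given.

\paragraph{Existence.}
Let $z_0\ge0$ be H\"older continuous, let $R=\|z_0\|_\infty+1$, and for $T\le1$
set
\[
X=\{\bar u\in C([0,T]\times\Ob):0\le\bar u\le R\}.
\]
For $\bar u\in X$ let $\Phi(\bar u)$ solve \eqref{lin} with
$d=\gamma(G\bar u)$, $F=\nabla d$ and $c=-f(\bar u)$. Since
$0\le G\bar u\le R$ and $G:C(\Ob)\to C^{1,1/2}(\Ob)$ is bounded, the bounds on
the coefficients are uniform on $X$. So $\Phi(X)$ is bounded in $C^\beta$, and
\[
0\le\Phi(\bar u)\le\|z_0\|_\infty+CT^\beta\le R
\]
if $T$ is small in terms of the H\"older exponent and norm of $z_0$. Compactness
and uniqueness for \eqref{lin} show that $\Phi$ is continuous. Schauder's theorem
gives a fixed point $u$. With $v=Gu$, the functions $u$, $v$, $\nabla v$ and
$\Delta v=v-u$ are H\"older continuous in $(t,x)$. Hence so are $d$, $F$, $c$ and
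$\nabla\cdot F=\gamma''(v)|\nabla v|^2+\gamma'(v)\Delta v$. Thus $u$ is of class
$C^{1,2}$ for $t>0$. So is $v$, by $v_t=Gu_t$ and elliptic Schauder estimates.

\paragraph{Uniqueness.}
For two solutions on $[0,T]$ with the same initial datum, put $U=u_1-u_2$,
$V=GU$ and $Y=\int_\Omega UV=\|V\|_{H^1}^2$. Both solutions are bounded, and
$\Delta V=V-U$. So, for some $c_0>0$,
\begin{align*}
\tfrac12Y'&=\int_\Omega\bigl[\gamma(v_1)U+(\gamma(v_1)-\gamma(v_2))u_2\bigr](V-U)
-\int_\Omega\bigl[u_1f(u_1)-u_2f(u_2)\bigr]V\\
&\le-c_0\|U\|_2^2+C\|U\|_2\|V\|_2+C\|V\|_2^2\le C'Y .
\end{align*}
Since $Y(0)=0$, the solutions coincide.

\paragraph{Continuation.}
Suppose that $\Tm<\infty$ and that $u$ is bounded. Then $u$ solves \eqref{lin}
on $[0,\Tm)$ with bounded coefficients and with $d$ bounded away from zero. So
$u(t)$ is bounded in some $C^\beta(\Ob)$, uniformly in $t<\Tm$. The existence
time for the datum $u(t)$ is then bounded below. Restarting close to $\Tm$
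contradicts maximality.

\end{document}
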